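# A short proof of the survival asymptotics for a random walk killed on a bounded set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vysotsky proved that a centred random walk with variance $\sigma^2$, started at $x$, avoids a bounded set up to time $n$ with probability asymptotic to $\sqrt{2/\pi}\,V(x)/(\sigma\sqrt n)$, uniformly in $x=o(\sqrt n)$. Here $V$ is an explicit harmonic function. We give a short proof of the full theorem, including the uniformity and the formula for $V$. It uses only recurrence, the central limit theorem and the continuity theorem for Laplace transforms. The same argument also removes the restriction $x=o(\sqrt n)$.

## 1. The theorem

Let $X,X_1,X_2,\dots$ be i.i.d. with $\mathbb EX=0$ and $\mathbb EX^2=\sigma^2\in(0,\infty)$. Put $W_n=X_1+\dots+X_n$, and let $S_n=x+W_n$ under $\mathbb P_x$. The state space $M$ is $h\mathbb Z$ if $X$ is arithmetic with span $h$, and $\mathbb R$ otherwise. Starting points are taken in $M$.

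Let $B\subset\mathbb R$ be a bounded Borel set such that $B\cap M$ has non-empty interior in $M$. Put
$$\tau=\min\{k\ge0:S_k\in B\}.$$
Let $J$ be the convex hull of $B$. Its complement consists of a left half-line $B_-$ and a right half-line $B_+$.

Let $T_0=0$, let $T_1<T_2<\cdots$ be the times at which the walk passes from one of the three sets $B_-,J,B_+$ to another, and put $H_i=S_{T_i}$. Following Vysotsky, define
$$\Sigma=\sum_{i\ge1}|H_i-H_{i-1}|\,\mathbf 1\{T_i\le\tau,\ H_{i-1}\notin J\},\qquad V(x)=\mathbb E_x\Sigma,$$
and $U(x)=|x-\mathbb E_xH_1|$ for $x\notin J$. Write $\gamma=\sqrt{2/\pi}/\sigma$.

**Theorem** (Vysotsky [10, Theorems 1 and 2]).

**(a)** *The function $V$ is finite, vanishes on $B$, and satisfies $V(x)=\mathbb E_xV(S_1)$ for $x\notin B$. Also $V(x)\sim|x|$ as $|x|\to\infty$. For $x\notin J$ we have $0<U(x)\le V(x)$ and $V(x)\ge\frac12\mathbb E|X|$.*

**(b)** *For every $x$, $\sqrt n\,\mathbb P_x(\tau>n)\to\gamma V(x)$. More precisely, if $a_n\to0$ and $a_n\sqrt n\to\infty$, then*
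$$\sup_{|x|\le a_n\sqrt n}\frac{\bigl|\sqrt n\,\mathbb P_x(\tau>n)-\gamma V(x)\bigr|}{1+|x|}\longrightarrow0.\tag{1}$$
*Consequently, for each $\eta>0$,*
$$\mathbb P_x(\tau>n)\sim\frac{\sqrt2\,V(x)}{\sigma\sqrt{\pi n}}\tag{2}$$
*uniformly over $|x|\le a_n\sqrt n$ with $V(x)\ge\eta$. In particular, (2) is uniform over $|x|\le a_n\sqrt n$ with $x\notin J$.*

**(c)** *Write $V_d,U_d$ for the functions belonging to $B=(-d,d)$. For each fixed $y\ge0$,*
$$V_d(\pm(d+y))-U_d(\pm(d+y))\longrightarrow0\qquad(d\to\infty).$$

**The meaning of uniformity.** The threshold $\eta$ matters only for starting points in the holes $J\setminus B$. It is not mentioned in [10], but in the holes the ratio of the two sides of (2) need not converge uniformly.

For example, let $X=0$ with probability $1/2$, and otherwise let $X$ be uniform on $[-2,-1]\cup[1,2]$. Take $B=[-3,1)\cup[2,3]$. For $0\le t<1$, harmonicity gives $V(1+t)=\frac12\int_3^{3+t}V(z)\,dz$, which tends to $0$ with $t$. Yet $\mathbb P_{1+t}(\tau>n)\ge2^{-n}$. Formula (1) is the form of uniformity that covers such points too.

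## 2. Earlier proofs and what is new

For arithmetic walks and fixed $x$, the asymptotics are due to Kesten and Spitzer [8]. Port and Stone [9] treated non-lattice recurrent walks by potential theory. As Buck [1] points out, their results cover the central part of the asymptotic statement.

The theorem in the form above is due to Vysotsky [10]. His proof is a recursion over the crossing times $T_i$, and it relies on:

- the first-passage asymptotics for half-lines from fluctuation theory;
- Eppel's local bound for first-passage times;
- the renewal theorem and the uniform integrability of rescaled overshoots;
- for the uniformity, Doney's local limit theorems and an equidistribution argument.

Buck [1] extended this scheme to more general killing mechanisms, with essentially the same inputs.

The contribution of this paper is a proof that needs none of these inputs and no potential kernel. It treats arithmetic and non-arithmetic walks, intervals and general sets, and fixed and moving starting points together. It rests on three observations.

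1. A telescoping identity shows that $V(x)$ is the increasing limit of $\mathbb E_x\operatorname{dist}(S_{n\wedge\tau},J)$.
2. The triangle inequality bounds the occupation measure of the killed walk in terms of $u=\mathbb E_x|S_{n\wedge\tau}|$. This gives $u\le|x|+C_\varepsilon+\varepsilon u$, and hence $V(x)\sim|x|$.
3. Decomposing $\mathbb E_x|S_N|$ at $\tau$, for an independent geometric time $N$, gives the Laplace transform of the survival probability. Because the test function is $|\cdot|$, the ordinary central limit theorem controls the errors.

The surrounding devices are known. First-passage decompositions followed by Tauberian inversion are classical [6]. Exponential clocks are used for the analogous Lévy process problems in [5, 7]. Harmonic functions are constructed as limits of killed expectations, for half-lines and cones, in [3, 4]. The telescoping identities are discrete forms of Tanaka's formula. The separate results of [10] on conditioned paths and gaps in the range are not treated here.

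Besides the central limit theorem, we use two textbook facts.

**Fact A** (recurrence; [2], [6, VI.10]). Almost surely, $\{W_k:k\ge0\}$ is dense in $M$.

**Fact B** (continuity theorem; [6, XIII.1, Theorem 2a]). Let $q_n,q\ge0$ be measurable on $(0,\infty)$. Suppose that
$$\int_0^\infty e^{-\lambda t}q_n(t)\,dt\to\int_0^\infty e^{-\lambda t}q(t)\,dt<\infty\qquad\text{for all }\lambda>0.$$
Then $\int_Iq_n\to\int_Iq$ for every bounded interval $I\subset(0,\infty)$.

## 3. Proof of the theorem

We first record what recurrence gives. Let $O$ be the interior of $B\cap M$ in $M$. By Fact A, the open sets $O-W_k$ almost surely cover $M$, so finitely many of them cover $M\cap[-R,R]$. Hence $\tau<\infty$ almost surely, and
$$\sup_{|x|\le R}\mathbb P_x(\tau>n)\longrightarrow0\qquad\text{for every }R.\tag{3}$$
Choose $m_R\ge1$ so that this supremum is at most $1/2$ when $n=m_R$. After any visit to $[-R,R]$, the walk hits $B$ within $m_R$ steps with probability at least $1/2$. So the number of such visits before $\tau$ exceeds $jm_R$ with probability at most $2^{-j}$, and
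$$\mathbb E_x\#\{k<\tau:|S_k|\le R\}\le2m_R\qquad\text{for all }x\in M.\tag{4}$$

### Step 1. $V$ is a monotone limit

Put $\varphi(z)=\operatorname{dist}(z,J)$ and $b=\sup_{z\in J}|z|$, so that $\bigl|\varphi(z)-|z|\bigr|\le b$. Let $s=\pm1$ on $B_\pm$ and $s=0$ on $J$. The function $\varphi$ is convex, and $s(z)$ is a subgradient of $\varphi$ at $z$. Therefore
$$\Delta_k:=\varphi(S_{k+1})-\varphi(S_k)-s(S_k)X_{k+1}\ge0.$$

Over a sojourn $T_{i-1}\le k<T_i$ in $B_\pm$, the terms $-s(S_k)X_{k+1}$ add up to $\mp(H_i-H_{i-1})=|H_i-H_{i-1}|$. Since $S_\tau\in J$, every such sojourn that starts before $\tau$ has $T_i\le\tau$. Using $\varphi(S_\tau)=0$, we obtain
$$\Sigma=-\sum_{k<\tau}s(S_k)X_{k+1}=\varphi(x)+\sum_{k<\tau}\Delta_k.\tag{5}$$
Each variable $s(S_k)X_{k+1}\mathbf 1\{k<\tau\}$ has mean zero. By (5) and monotone convergence,
$$v_n(x):=\mathbb E_x\varphi(S_{n\wedge\tau})=\varphi(x)+\mathbb E_x\sum_{k<n\wedge\tau}\Delta_k\ \uparrow\ V(x)\in[0,\infty].\tag{6}$$

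In particular, $V=0$ on $B$ and $V(x)\ge\varphi(x)\ge|x|-b$. For $x\in B_\pm$ we also have
$$V(x)\ge v_1(x)\ge\mathbb EX^\pm=\tfrac12\mathbb E|X|.$$
For $x\notin B$, letting $n\to\infty$ in $v_{n+1}(x)=\mathbb E_xv_n(S_1)$ gives $V(x)=\mathbb E_xV(S_1)$. By iteration,
$$V(x)=\mathbb E_x[V(S_k);\tau>k]\qquad(x\in M,\ k\ge0).\tag{7}$$

### Step 2. $V$ is close to $|x|$

**Lemma.** *The function $V$ is finite, and for every $\varepsilon\in(0,1)$ there is a constant $C_\varepsilon$ such that*
$$\bigl|V(x)-|x|\bigr|\le\varepsilon V(x)+C_\varepsilon\qquad(x\in M).\tag{8}$$
*In particular, $V(x)\le C(1+|x|)$ and $V(x)\sim|x|$.*

*Proof.* Let $g(z)=\mathbb E|z+X|-|z|$. Taking expectations in
$$0\le|z+X|-|z|-X\operatorname{sgn}z\le2(|X|-|z|)^+$$
gives $0\le g(z)\le2\mathbb E(|X|-|z|)^+$. This upper bound is non-increasing in $|z|$ and has integral $2\sigma^2$ over $\mathbb R$.

Since $g$ is continuous and $g(0)>0$, there is $\delta>0$ with $g\ge\delta$ on $[0,\delta]$. For $j\in\mathbb Z$ put $I_j=[j\delta,(j+1)\delta)$ and $g_j=\sup_{I_j}g$. The upper bound on $g$ shows that $\sum_jg_j<\infty$.

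Fix $x$ and $n$, and set
$$u=\mathbb E_x|S_{n\wedge\tau}|<\infty,\qquad G(A)=\mathbb E_x\#\{k<n\wedge\tau:S_k\in A\}.$$
For any real $y$, summing the expected increments of $|S_k-y|$ gives
$$\int g(z-y)\,G(dz)=\mathbb E_x|S_{n\wedge\tau}-y|-|x-y|.$$
With $y=0$, this yields
$$|x|\le u\le|x|+\sum_jg_j\,G(I_j).\tag{9}$$
With $y=j\delta$, the triangle inequality yields
$$\delta\,G(I_j)\le\mathbb E_x|S_{n\wedge\tau}-x|\le2u.\tag{10}$$

Choose $K$ with $\sum_{|j|>K}g_j\le\varepsilon\delta/2$. In (9), bound the terms with $|j|\le K$ by (4), and the others by (10). We get
$$u\le|x|+C'_\varepsilon+\varepsilon u,$$
where $C'_\varepsilon$ depends on neither $x$ nor $n$. Since $v_n(x)\le u+b$, it follows from (6) that
$$(1-\varepsilon)V(x)\le|x|+C'_\varepsilon+b.$$
Together with $V(x)\ge|x|-b$, this proves the lemma. $\square$

### Step 3. The Laplace transform of the survival probability

Fix $\lambda>0$. Let $\zeta$ be exponential with rate $\lambda$ and independent of the walk. Put
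$$N=\lfloor n\zeta\rfloor,\qquad F_n(y)=\mathbb E|y+W_N|,\qquad D_n(y)=F_n(y)-F_n(0).$$
Given $N\ge k$, the variable $N-k$ has the law of $N$. The Markov property at $\tau$ therefore gives
$$F_n(x)=\mathbb E_x[|S_N|;\tau>N]+\mathbb E_x[F_n(S_\tau);\tau\le N].\tag{11}$$
Equivalently,
$$F_n(0)\,\mathbb P_x(\tau>N)=\mathbb E_x[|S_N|;\tau>N]-D_n(x)+\mathbb E_x[D_n(S_\tau);\tau\le N].\tag{12}$$
We evaluate the terms of (12) as $n\to\infty$.

*The main term.* By (7) and (8),
$$\bigl|\mathbb E_x[|S_N|;\tau>N]-V(x)\bigr|\le\varepsilon V(x)+C_\varepsilon\mathbb P_x(\tau>N).$$
The ratio $\mathbb P_x(\tau>N)/(1+|x|)$ is at most $1/R$ for $|x|>R$, and tends to zero uniformly for $|x|\le R$ by (3). As $R$ and $\varepsilon$ are arbitrary,
$$\mathbb E_x[|S_N|;\tau>N]=V(x)+o(1+|x|)\quad\text{uniformly in }x\in M.\tag{13}$$

*The factor $F_n(0)$.* Condition on $\zeta$ and apply the central limit theorem. This shows that $W_N/\sqrt n$ converges in law to $L=\sigma\sqrt\zeta\,Z$, where $Z$ is standard normal and independent of $\zeta$. The second moments are at most $\sigma^2/\lambda$, so
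$$\frac{F_n(0)}{\sqrt n}\longrightarrow\sigma\,\mathbb E\sqrt\zeta\;\mathbb E|Z|=\frac{\sigma}{\sqrt{2\lambda}}.\tag{14}$$

*The error terms.* If $|w|>|y|$, then $|y+w|-|w|=y\operatorname{sgn}w$. For all $w$, both sides are at most $|y|$ in absolute value. Hence
$$|D_n(y)|\le|y|\Bigl(|\mathbb E\operatorname{sgn}W_N|+2\,\mathbb P(|W_N|\le|y|)\Bigr).$$
The law of $L$ is symmetric and has no atom at $0$. So the bracket tends to zero uniformly in $|y|\le a_n\sqrt n$. Since $|S_\tau|\le b$, the last two terms of (12) are $o(1+|x|)$ uniformly in $|x|\le a_n\sqrt n$.

Finally, $\tau$ is an integer, so
$$\mathbb P_x(\tau>N)=\lambda\int_0^\infty e^{-\lambda t}\,\mathbb P_x(\tau>nt)\,dt.$$
Substituting into (12), we obtain, uniformly in $|x|\le a_n\sqrt n$,
$$\int_0^\infty e^{-\lambda t}\sqrt n\,\mathbb P_x(\tau>nt)\,dt=\gamma V(x)\sqrt{\frac\pi\lambda}+o(1+|x|).\tag{15}$$

### Step 4. Inversion

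To prove (1), it suffices to show that the ratio in (1) tends to zero along any sequence $x_n\in M$ with $|x_n|\le a_n\sqrt n$. The numbers $\gamma V(x_n)/(1+|x_n|)$ are bounded. By passing to subsequences, we may assume that they converge to some $c\ge0$. Put
$$q_n(t)=\frac{\sqrt n\,\mathbb P_{x_n}(\tau>nt)}{1+|x_n|}.$$
By (15), the Laplace transforms of $q_n$ converge to $c\sqrt{\pi/\lambda}$, which is the transform of $ct^{-1/2}$. Each $q_n$ is non-increasing, so for $0<\theta<1$,
$$\frac1\theta\int_1^{1+\theta}q_n(t)\,dt\le q_n(1)\le\frac1\theta\int_{1-\theta}^1q_n(t)\,dt.$$
Let $n\to\infty$, using Fact B, and then let $\theta\to0$. We get $q_n(1)\to c$, which proves (1).

Since $1+|x|\le1+b+V(x)$, the ratio $(1+|x|)/V(x)$ is bounded on $\{V\ge\eta\}$. Thus (2) follows, and (b) is proved.

### Step 5. The assertions about $U$

For $x\notin J$, the first term of $\Sigma$ is $|H_1-x|>0$, and the sign of $H_1-x$ is not random. Hence
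$$0<U(x)=\mathbb E_x|H_1-x|\le V(x).$$
With Steps 1 and 2, this proves (a).

For (c), by reflection it suffices to take the plus sign. Translate so that the walk starts at $0$ and the set is $B^d=(-y-2d,-y)$. Write $\tau_d,s_d,\Sigma_d$ for the corresponding objects. Fix $d_0$ such that $B^{d_0}$ meets $M$. Then $\Sigma_{d_0}$ is integrable by the lemma.

For $d\ge d_0$ we have $\tau_d\le\tau_{d_0}$, and $s_d(S_k)=s_{d_0}(S_k)$ for $k<\tau_d$. With $\varphi$ and $\Delta_k$ taken for $B^{d_0}$, identity (5) gives
$$\Sigma_d=-\sum_{k<\tau_d}s_{d_0}(S_k)X_{k+1}=\varphi(0)-\varphi(S_{\tau_d})+\sum_{k<\tau_d}\Delta_k\le\Sigma_{d_0}.$$
Here $H_1$ is the first position of the walk below $-y$, which does not depend on $d$. As soon as $-y-2d<H_1$, we have $\Sigma_d=|H_1|$. By dominated convergence,
$$V_d(d+y)-U_d(d+y)=\mathbb E_0\bigl[\Sigma_d-|H_1|\bigr]\longrightarrow0.$$
This completes the proof of the theorem. $\blacksquare$

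## 4. Arbitrary starting points

Identity (11) also covers starting points of order $\sqrt n$. This gives the following extension, which the proof above does not need.

**Corollary.** *Let $Z$ be standard normal and let $\eta>0$. As $n\to\infty$,*
$$\mathbb P_x(\tau>n)\sim\mathbb P\Bigl(|Z|\le\frac{V(x)}{\sigma\sqrt n}\Bigr)$$
*uniformly over all $x\in M$ with $V(x)\ge\eta$. In particular, this holds uniformly over $M\setminus J$.*

*Proof.* By passing to subsequences, it suffices to consider such points $x_n$ with $x_n/\sqrt n\to\xi\in[-\infty,\infty]$. If $\xi=0$, apply (2). If $|\xi|=\infty$, both sides tend to $1$, the left side by Kolmogorov's maximal inequality.

Suppose $0<|\xi|<\infty$, and put $\mu=\sqrt{2\lambda}/\sigma$. The variable $L$ of Step 3 has density $\frac\mu2e^{-\mu|z|}$, so
$$\frac{F_n(x_n)}{\sqrt n}\longrightarrow\mathbb E|\xi+L|=|\xi|+\frac{e^{-\mu|\xi|}}\mu.$$
Divide (11) by $\sqrt n$, and use (13), (14), $V(x_n)\sim|x_n|$ and $|F_n(S_\tau)-F_n(0)|\le b$. We obtain
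$$\mathbb E_{x_n}e^{-\lambda\tau/n}=\mathbb P_{x_n}(\tau\le N)\longrightarrow e^{-\sqrt{2\lambda}\,|\xi|/\sigma}.$$
The limit is the Laplace transform of $\xi^2/(\sigma Z)^2$. Therefore $\mathbb P_{x_n}(\tau>n)\to\mathbb P(|Z|\le|\xi|/\sigma)>0$. The right side in the corollary has the same limit. $\square$
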